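\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dtw}{\delta_{\mathrm{DTW}}}
\newcommand{\ze}{\#_0}
\newcommand{\on}{\#_1}
\newcommand{\AX}{\mathrm{AG}_{\mathrm x}}
\newcommand{\AY}{\mathrm{AG}_{\mathrm y}}
\newcommand{\cost}{\mathrm{cost}}

\title{Binary Edit Distance Is Complete for\\ Sequence Alignment with Short Gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Edit distance, longest common subsequence and dynamic time warping are believed to need quadratic time. The evidence consists of separate reductions from satisfiability. These do not tell us whether a faster algorithm for one of the problems would help with the others.

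We prove that it would, as long as gaps are short. Take any dynamic program on the alignment grid of two sequences of total length $N$ whose step costs are sums of Boolean formulas of total size $s$. If some optimal path has no gap longer than $g$, then the optimum can be read off exactly from the edit distance of two binary strings of length $N\cdot\poly(g,s)$. This holds for every nontrivial choice of operation costs. As a consequence, on binary strings without long runs, all nontrivial edit distances have the same time exponent, including Levenshtein distance and longest common subsequence. They share it with the short-gap versions of edit distance over arbitrary alphabets, of dynamic time warping on three values, and of the general dynamic program. No hardness hypothesis is involved.

We also obtain an exact reduction of polynomial length from arbitrary alphabets to the binary alphabet. For polynomially large costs, we show that slope-constrained dynamic time warping in one dimension is complete. The equivalence of the problems with unrestricted gaps remains open.
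\end{abstract}

\section{Introduction}

Many ways of comparing two sequences lead to the same algorithm: fill in a quadratic table, one entry for each pair of prefixes. For exact computation in the worst case, only logarithmic factors have been saved~\cite{MP80}. In 2015, Backurs and Indyk~\cite{BI15}, Abboud, Backurs and Vassilevska Williams~\cite{ABV15}, and Bringmann and K\"unnemann~\cite{BK15} explained this by reductions from the Strong Exponential Time Hypothesis (SETH).

SETH was refuted in October 2026, see~\cite{OAIeth,Gas26}. The lower bounds also follow from weaker assumptions that, to our knowledge, still stand: the hardness of Orthogonal Vectors with polynomial dependence on the dimension~\cite{BK15}, and of satisfiability for large formulas~\cite{AHVW16}. But each such assumption is only a sufficient condition. If it fails too, we learn nothing about sequence alignment.

This makes reductions \emph{between} the alignment problems valuable, since they remain meaningful whatever happens to a hypothesis. Does the alphabet matter? Do the costs matter? Would a subquadratic algorithm for the edit distance of binary strings be an isolated trick, or would it speed up the whole family of dynamic programs? We answer these questions for alignments with short gaps.

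\paragraph{Edit Distance and Dynamic Time Warping}
A \emph{variant} of edit distance fixes four rational costs: for deleting a symbol of the first string, deleting a symbol of the second string, matching equal symbols, and substituting unequal ones. Levenshtein distance has costs $(1,1,0,1)$, and longest common subsequence (LCS) corresponds to $(1,1,0,2)$. A variant is \emph{trivial} if matching and substituting cost the same, or if neither is cheaper than the two deletions together. Bringmann and K\"unnemann proved their lower bound for every nontrivial variant on binary strings. They also proved it for dynamic time warping (DTW) of one-dimensional curves, where one walks monotonically along two sequences of numbers and pays their current difference at each moment.

\paragraph{Cost Schemes}
All these measures ask for a cheapest path through a grid. A step advances in $x$, in $y$, or in both, and its cost depends on the two current symbols. A \emph{cost scheme} $\Phi$ describes the three step costs as weighted sums of Boolean formulas in the bits of those symbols. It is \emph{unary} if all coefficients are $1$. We write $\delta_\Phi(x,y)$ for the cost of a cheapest path. Unary schemes of small size cover Levenshtein distance and LCS over any alphabet, arbitrary tables of small integer costs over small alphabets, and DTW with small integer values. Precise definitions are in Section~\ref{sec:prelim}.

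\paragraph{Gaps}
The \emph{gap length} of a path is the largest number of consecutive steps that advance only in $x$, or only in $y$. Let $\delta^g_\Phi(x,y)$ be the cost of a cheapest path of gap length at most $g$. For DTW this is a slope constraint of the kind used since Sakoe and Chiba~\cite{SC78}. An instance \emph{has gaps at most $g$} if $\delta^g_\Phi(x,y)=\delta_\Phi(x,y)$.

For edit distance, a condition on the strings can replace this promise. A string is \emph{$g$-mixed} if each letter that occurs in it occurs in each of its substrings of length $g$. Binary strings whose runs are shorter than $g$ are $g$-mixed. Also, take any string of length $N$ over $\sigma\le N$ letters and resample each position uniformly with probability $p$. By a union bound, the result is $g$-mixed for $g=O(\sigma\log N/p)$ with high probability.

\subsection{Our Results}

Throughout, $N$ denotes the total length of the two input sequences.

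\paragraph{Completeness of Binary Edit Distance}
Our main theorem says that each nontrivial variant on two letters simulates every unary cost scheme.

\begin{thm}\label{thm:main}
Fix a nontrivial variant $E$ of edit distance. Given sequences $x,y$, a unary cost scheme $\Phi$ of size $s$, and $g\ge1$, one can compute in time $N\cdot\poly(g,s)$ binary strings $X,Y$ and rationals $\alpha>0$ and $\beta$ such that
\[
 \delta_\Phi(x,y)\;\le\;\alpha\cdot\delta_E(X,Y)+\beta\;\le\;\delta^g_\Phi(x,y).
\]
All runs in $X$ and $Y$ have length $\poly(g,s)$. The string $X$ does not depend on $y$, and $Y$ does not depend on $x$.
\end{thm}

\paragraph{Equivalences}
The \emph{exponent} of a problem with a parameter $g$ is the infimum of all $e\ge1$ for which it can be solved in time $N^e\cdot\poly(g)$.

\begin{thm}\label{thm:equiv}
All of the following problems have the same exponent.
\begin{itemize}
\item[(a)] Any fixed nontrivial variant of edit distance, on binary strings whose runs are shorter than $g$.
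\item[(b)] Edit distance with a given table of letter-dependent costs in $\{0,\dots,g\}$, on $g$-mixed strings.
\item[(c)] Levenshtein distance, or LCS, over arbitrary alphabets, on instances with gaps at most $g$.
\item[(d)] DTW on curves with values in $\{-1,0,1\}$, on instances with gaps at most $g$.
\item[(e)] Computing $\delta_\Phi$ for a given unary scheme $\Phi$ of size at most $g$, on instances with gaps at most $g$.
\end{itemize}
\end{thm}

The reductions are deterministic and make a single call, so the theorem holds for deterministic, randomized and quantum algorithms alike. On strings without long runs, it turns the dichotomy ``trivial or conditionally hard'' of~\cite{BK15} into ``trivial or complete''. It also identifies an assumption that is necessary as well as sufficient for the quadratic hardness of (a), namely the quadratic hardness of the general problem (e). The restriction to short gaps does not remove the known hardness: Orthogonal Vectors, and more generally the search for a pair satisfying a formula, reduce to this class (Lemma~\ref{lem:pair}).

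\paragraph{Alphabet Reduction}
Taking $g$ as large as the input removes all restrictions. Bhattacharya, Dey, Goldenberg and Kouck\'y~\cite{BDGK24} gave an exact reduction to binary strings of super-polynomial length, and suggested that a more efficient one might exist.

\begin{cor}\label{cor:alphabet}
Fix a nontrivial variant $E$. Strings $x,y$ of total length at most $N$ over an alphabet of size $\poly(N)$ can be mapped, separately and in polynomial time, to binary strings $X,Y$ of length $N^4\cdot\poly(\log N)$ such that the Levenshtein distance of $x,y$ is an affine function of $\delta_E(X,Y)$. The same holds for LCS.
\end{cor}

\paragraph{Dynamic Time Warping}
When costs are large, one-dimensional DTW takes over the role of binary edit distance. Here the slope-constrained optimum is computed exactly, with no promise on the unconstrained one.

\begin{thm}\label{thm:dtw}
Let $\Phi$ be a cost scheme of size $s$ and weight $W$, and let $\delta_\Phi^g(x,y)<\infty$. With $N\cdot\poly(g,s)$ arithmetic operations one can compute one-dimensional curves $X,Y$ with integer values between $0$ and $NW\cdot\poly(s)$, and an integer $C$, such that
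\[
 \dtw(X,Y)=C+4\,\delta^g_\Phi(x,y).
\]
The instance $(X,Y)$ has gaps at most $\poly(g,s)$.
\end{thm}

For example, consider slope-constrained DTW with polynomially bounded integer coordinates in dimension up to $g$, under the $\ell_1$, $\ell_\infty$ or squared Euclidean distance. By the theorem, its exponent is at most that of the one-dimensional problem with distance $|a-b|$.

\paragraph{What We Do Not Prove}
We fall short of the most desirable statement, the equivalence of the unrestricted problems. Our overhead is polynomial in $g$, so it is subpolynomial only for $g=N^{o(1)}$. A strongly subquadratic algorithm for unrestricted binary edit distance would give strongly subquadratic algorithms for (a)--(e) whenever $g\le N^\eta$, for some $\eta>0$. We do not know the converse. We also give no faster algorithm for any of these problems.

\subsection{Technical Contribution}

The alignment gadget of~\cite{BK15} is guaranteed to realize only alignments that pair a list of strings with a \emph{contiguous} part of another list. Such an alignment makes one choice, its offset. This suffices to search for a pair, but a dynamic program makes a new choice at every step. We construct an \emph{assignment gadget}, which realizes every increasing assignment with bounded jumps, at no charge for the jumps.

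The difficulty is that skipped material must be absorbed at an exactly known price, while the absorbing blocks must be useless for anything else. There are only two letters, and substitutions may be very cheap. We handle this by subtracting a price for each symbol from the edit distance. What remains, the \emph{loss}, is nonnegative for each operation, and it charges every unmatched one of the first string and every unmatched zero of the second. The analysis then reduces to counting these symbols, in the same way for all substitution costs. The same gadget adds losses and takes minima, so it also evaluates the formulas of the cost scheme.

\subsection{Related Work}

We take three ideas from Bringmann and K\"unnemann~\cite{BK15}: guarding strings by long blocks, specifying a gadget by two inequalities, and separating curves by long constant stretches. Encoding formulas by nested string gadgets is due to Abboud, Hansen, Vassilevska Williams and Williams~\cite{AHVW16}, and was sharpened by Abboud and Bringmann~\cite{AB18}. Our Lemma~\ref{lem:symbols} is a version of their encoding.

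Chen, Goldwasser, Lyu, Rothblum and Rubinstein~\cite{CGLRR19} found an equivalence class for closest-pair problems over many short strings. That class concerns the search for one good pair, whereas ours concerns the alignment of two long sequences. Among reductions of the latter kind, Tiskin~\cite{Tis07} reduces edit distance to LCS over a larger alphabet. Kuszmaul~\cite{Kus19} reduces edit distance over a metric to DTW over that metric, and Corollary~\ref{cor:three} is a variant of his reduction. Bhattacharya et al.~\cite{BDGK24} study alphabet reduction and the reduction from LCS to Levenshtein distance. We know of no earlier exact reduction of near-linear length from large alphabets, cost tables or DTW to binary edit distance, even for short gaps.

Approximation has turned out to be much easier than these hardness results might suggest. See Mao and Rubinstein~\cite{MR26} and the almost-linear approximation scheme for edit distance in~\cite{OAIed}. This paper concerns exact values only.

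\subsection{Organization}

Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:framework} brings all source problems into one form. Section~\ref{sec:edit} reduces that form to binary edit distance, and Section~\ref{sec:dtw} reduces it to DTW. Section~\ref{sec:equiv} closes the cycle of reductions.

\section{Preliminaries}\label{sec:prelim}

The $i$-th entry of a sequence $x$ is $x[i]$. For a binary string $u$, let $\ze(u)$ and $\on(u)$ count its zeroes and ones. Let $x,y$ have lengths $n,m\ge1$. A \emph{traversal} is a path from $(1,1)$ to $(n,m)$ with steps $(1,0)$, $(0,1)$ and $(1,1)$. Its gap length is the largest number of consecutive steps that are all $(1,0)$ or all $(0,1)$. A minimum over the empty set is $\infty$, and a maximum is $-\infty$.

\paragraph{Cost Schemes}
Symbols are elements of $\{0,1\}^d$. Formulas use binary AND and OR, negation, and constants. A \emph{formula sum} is a function $f(a,b)=\sum_k\omega_kF_k(a,b)$, where the $\omega_k$ are positive integers and the $F_k$ are formulas in the bits of the symbols $a,b$. Its \emph{weight} is $\sum_k\omega_k$. Its \emph{size} is $d$ plus the total size of the $F_k$. It is \emph{unary} if all $\omega_k=1$, in which case its weight is at most its size.

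A cost scheme $\Phi$ consists of nonempty formula sums $\varphi_{10},\varphi_{01},\varphi_{11}$. Its size is the sum of their sizes, and its weight is the largest of their weights. A step $(p,q)$ that leaves $(i,j)$ costs $\varphi_{pq}(x[i],y[j])$. Then $\delta_\Phi$ is the least cost of a traversal, and $\delta^g_\Phi$ is the least cost of a traversal of gap length at most $g$.

\paragraph{Edit Distance}
We append an end marker to both strings and read the steps of a traversal as deletions, matchings and substitutions. Every original symbol then takes part in exactly one operation. For rational $0<c\le2$, let $\delta_c$ denote the variant with costs $(1,1,0,c)$. In particular, $\delta_2(u,v)=|u|+|v|-2\,\mathrm{LCS}(u,v)$.

\paragraph{Dynamic Time Warping}
For sequences of numbers, called curves, $\dtw(x,y)$ is the minimum over all traversals of the sum of $|x[i]-y[j]|$ over the visited points $(i,j)$. Apart from the term for the last point, this is a cost scheme.

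\medskip
We use three known facts.

\begin{fact}[{\cite[Lemma 5.1 and its proof]{BK15}}]\label{fac:normal}
For each nontrivial variant $E$ there is a rational $0<c\le2$ with the following property. For binary strings $u,v$ we have $\delta_c(u,v)=\alpha\,\delta_E(u,v')+\beta$, where $\alpha>0$ depends only on $E$, and $\beta$ is an explicit function of $E,|u|,|v|$. Depending only on $E$, the string $v'$ is $v$ or its bitwise complement.
\end{fact}

\begin{fact}[{\cite[Fact 5.5]{BK15}}]\label{fac:prefix}
Removing a common prefix or a common suffix from two binary strings does not change $\delta_c$.
\end{fact}

\begin{fact}[Spira~\cite{Spi71}]\label{fac:spira}
A formula of size $s$ can be converted in polynomial time into an equivalent formula of depth $O(\log s)$ with negations only at the leaves.
\end{fact}

\section{Framework}\label{sec:framework}

An \emph{alignment} of sequences of lengths $n,m$ is a set $A=\{(i_1,j_1),\dots,(i_r,j_r)\}\subseteq[n]\times[m]$ that is strictly increasing in both coordinates. Put $(i_0,j_0)=(0,0)$ and $(i_{r+1},j_{r+1})=(n+1,m+1)$. We call $A$ \emph{$g$-dense} if $i_{k+1}-i_k\le g$ and $j_{k+1}-j_k\le g$ for all $0\le k\le r$. We call it \emph{total} if $r=n$.

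A \emph{score} is a formula sum $w$. Set $w(A)=\sum_{(i,j)\in A}w(x[i],y[j])$ and
\[
 M_w(x,y)=\max_A w(A),\qquad M^g_w(x,y)=\max_{A\ g\text{-dense}}w(A).
\]
Our reductions will compute a number between $M^g_w$ and $M_w$. By adding a flag bit to the symbols, we may assume that there is a \emph{blank} $\bot$ that scores $0$ against everything.

We first express cost schemes by scores.

\begin{lem}\label{lem:scheme}
Let $\Phi$ have size $s$ and weight $W$, and let $g\ge1$ and $B\ge W$ be integers. One can construct a score $w$ of size $O(s)$ and weight $O(B)$, and sequences $x'$ from $x$ and $y'$ from $y$ of total length $O(Ng)$, such that
\begin{enumerate}
\item[(1)] $M_w(x',y')\le B(N-2)-\delta_\Phi(x,y)$,
\item[(2)] $M^{g+1}_w(x',y')\ge B(N-2)-\delta^g_\Phi(x,y)$,
\item[(3)] if $B>NW$ and $\delta^g_\Phi(x,y)<\infty$, then $M_w(x',y')=M^{g+1}_w(x',y')=B(N-2)-\delta^g_\Phi(x,y)$.
\end{enumerate}
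If $\Phi$ is unary and $B=W$, then $w$ can be taken unary.
\end{lem}

\begin{proof}
Using one more bit, give each symbol $a$ a \emph{resting} copy $\dot a$ and a \emph{moving} copy $\vec a$. With $a_i=x[i]$, let
\[
 x'=\dot a_1^{\,g}\,\vec a_1\;\dot a_2^{\,g}\,\vec a_2\cdots\dot a_{n-1}^{\,g}\,\vec a_{n-1}\;\dot a_n^{\,g},
\]
and define $y'$ in the same way. Together they have $N-2$ moving symbols. Let
\[
 w(\vec a,\dot b)=B-\varphi_{10}(a,b),\quad
 w(\dot a,\vec b)=B-\varphi_{01}(a,b),\quad
 w(\vec a,\vec b)=2B-\varphi_{11}(a,b),\quad
 w(\dot a,\dot b)=0.
\]
This is a formula sum of the stated size and weight, because $B-\sum\omega_kF_k=(B-\sum\omega_k)+\sum\omega_k\neg F_k$. In the unary case, write each constant as a sum of at most $2W$ true formulas.

Give a grid step $(p,q)$ the \emph{reward} $(p+q)B$ minus its cost. Rewards are nonnegative, and the reward of a traversal is $B(N-2)$ minus its cost. An aligned pair consisting of copies of $x[i]$ and $y[j]$, not both resting, names a step leaving $(i,j)$: it advances in the coordinates whose copy is moving. The score of the pair is the reward of that step.

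(1) Consider the steps named by an alignment, in order. The moving copy of $x[i]$ is followed only by copies of later entries, and likewise in $y'$. Hence each named step ends, in both coordinates, no later than the next one starts. We can therefore complete the named steps to a traversal, and this does not decrease the reward.

(2) In a traversal of gap length at most $g$, at most $g$ steps start and end with first coordinate $i$. Assign resting copies of $x[i]$ to them in order, and assign the moving copy to the step from $i$ to $i+1$. Do the same for $y$. This gives an alignment whose score is the reward of the traversal. It uses every moving symbol, so it is $(g+1)$-dense.

(3) An alignment that misses a moving symbol scores at most $B(N-3)$. This is below the bound in (2), as $\delta_\Phi^g\le NW<B$. If an alignment uses all moving symbols, its named steps already form a traversal. That traversal has gap length at most $g$, since each entry has only $g$ resting copies. Thus $M_w\le B(N-2)-\delta^g_\Phi$, and (2) gives equality.
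\end{proof}

Next we show that mixed strings need no promise. We use the following \emph{bridging} observation. If $i'-i$ and $j'-j$ both lie in $[r,2r]$ for an integer $r\ge1$, then the pairs
\[
 \bigl(i+\lceil\tau(i'-i)/r\rceil,\ j+\lceil\tau(j'-j)/r\rceil\bigr),\qquad \tau=0,\dots,r,
\]
lead from $(i,j)$ to $(i',j')$ with increments of $1$ or $2$ in each coordinate.

\begin{lem}\label{lem:mixed}
Let $g\ge2$ and let $x,y$ be $g$-mixed. For every score $w$,
\[
 M_w(x,y)=M_w(x\bot^N,y\bot^N)=M_w^g(x\bot^N,y\bot^N).
\]
\end{lem}

\begin{proof}
Blanks do not change $M_w$. Among the optimal alignments of $x,y$, choose one that minimizes $\sum_k(i_k+j_k)$. Suppose that $i_k-i_{k-1}>g$ for some aligned pair $(i_k,j_k)$. Then the letter $x[i_k]$ also occurs at one of the $g$ positions after $i_{k-1}$. Moving $i_k$ there preserves the score and decreases the sum, a contradiction. The same argument applies to $y$. So only the jump after the last pair can be too long. In the padded sequences, both coordinates of this jump lie in $[N+1,2N+1]$, and we bridge it. The added pairs have nonnegative scores.
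\end{proof}

Finally, we arrange that all of $x$ is aligned. Let $y^{(g)}=\bot^g\,y[1]\,\bot^g\cdots y[m]\,\bot^g$.

\begin{lem}\label{lem:total}
We have $M_w(x,y^{(g)})=M_w(x,y)$. Every $g$-dense alignment of $x,y$ gives a total $g(g+1)$-dense alignment of $x,y^{(g)}$ with the same score.
\end{lem}

\begin{proof}
The first statement holds because blanks score $0$. For the second, replace each $j_k$ by $(g+1)j_k$. Fewer than $g$ entries of $x$ lie strictly between $i_k$ and $i_{k+1}$. Align them with the blanks directly after position $(g+1)j_k$.
\end{proof}

\section{Edit Distance}\label{sec:edit}

By Fact~\ref{fac:normal} it suffices to treat $\delta_c$. Fix $0<c\le2$ for this section.

\subsection{The Loss}

For binary strings $u,v$ define
\[
 \lambda(u,v)=\delta_c(u,v)-\bigl(|v|-|u|\bigr)-c\,\bigl(\ze(u)-\ze(v)\bigr).
\]
The subtracted amount is a sum of prices of symbols. A zero of $u$ has price $c-1$ and a one of $u$ has price $-1$. A zero of $v$ has price $1-c$ and a one of $v$ has price $1$. The \emph{loss} of an operation is its cost minus the prices of the symbols it consumes:
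\[
\begin{array}{l|ccccccc}
\text{symbol of }u & a & 0 & \text{--} & 0 & \text{--} & 1 & 1\\
\text{symbol of }v & a & 1 & 1 & \text{--} & 0 & \text{--} & 0\\ \hline
\text{loss} & 0 & 0 & 0 & 2-c & c & 2 & 2c
\end{array}
\]
Here $a\in\{0,1\}$, and a dash indicates that the other symbol is deleted. Thus $\lambda(u,v)$ is the least total loss of a traversal, and $\lambda$ and $\delta_c$ have the same optimal traversals.

Call the ones of $u$ and the zeroes of $v$ \emph{critical}. Call a symbol \emph{unmatched} if it is deleted or substituted. The table and Fact~\ref{fac:prefix} give the following.

\begin{fact}\label{fac:loss}
(1) All losses are nonnegative. (2) The loss of a traversal is at least $c$ times its number of unmatched critical symbols. (3) Removing a common prefix or suffix does not change $\lambda$. (4) For single bits, $\lambda(a,b)=2c\cdot a(1-b)$.
\end{fact}

\subsection{The Assignment Gadget}

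\begin{defn}\label{def:gadget}
Let $\ell,t,g$ be positive integers, and let $x_1,\dots,x_n,y_1,\dots,y_m$ be binary strings of length at most $\ell$. Set $k=\ell+t$, $h=3k$, $H=3gh$, and
\[
 U=(1^H0)^t\,1^H,\qquad G(z)=U\,z\,U,\qquad S=0^h\,1^H\,0^h .
\]
The \emph{assignment gadget} consists of the strings
\begin{align*}
 X=\AX(x_1,\dots,x_n)&=0^H\;G(x_1)\;0^H\;G(x_2)\;0^H\cdots G(x_n)\;0^H,\\
 Y=\AY(y_1,\dots,y_m)&=S\;G(y_1)\;S\;G(y_2)\;S\cdots G(y_m)\;S .
\end{align*}
For an alignment $A\subseteq[n]\times[m]$, let $\cost(A)=\sum_{(i,j)\in A}\lambda(x_i,y_j)+(n-|A|)\,ct$.
\end{defn}

The two strings have lengths $O(ntH)$ and $O(mtH)$, and their runs are shorter than $3H$. Each depends only on its own list and on $\ell,t,g$.

\begin{lem}\label{lem:gadget}
$\displaystyle\min_A\cost(A)\;\le\;\lambda(X,Y)\;\le\;\min_{A\text{ total and }g\text{-dense}}\cost(A).$
\end{lem}

\begin{proof}
For the upper bound, let $A=\{(i,j_i)\mid i\in[n]\}$ be total and $g$-dense. Traverse $G(x_i)$ with $G(y_{j_i})$, matching the copies of $U$. This has loss $\lambda(x_i,y_{j_i})$. Each block $0^H$ of $X$ now faces a stretch of $Y$ that consists of between $1$ and $g$ copies of $S$ and fewer than $g$ strings $G(y_j)$. Since $\ze(G(y_j))\le2t+\ell\le h$, the stretch has at most $3gh=H$ zeroes. It has at least $H$ symbols. Choose $H$ of its positions, including all its zeroes, and match or substitute them against $0^H$. Delete the remaining symbols, which are ones. All these operations have loss $0$.

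The lower bound rests on the following claim.

\begin{claim}\label{cla:lock}
Let $Z$ be a substring of $Y$ at a fixed position, and suppose that $\lambda(G(x_i),Z)<ct$. Then there is a $j$ such that $Z$ contains all zeroes of the block $G(y_j)$ of $Y$, and $\lambda(G(x_i),Z)\ge\lambda(x_i,y_j)$.
\end{claim}

\begin{proof}
Put $P=G(x_i)$ and fix an optimal traversal of $P,Z$. By Fact~\ref{fac:loss}(2), fewer than $t$ critical symbols are unmatched. Therefore
\begin{equation}\label{eq:count}
 \ze(Z)<\ze(P)+t\qquad\text{and}\qquad\on(Z)>\on(P)-t .
\end{equation}

\emph{We first locate $Z$.} By the first inequality, $\ze(Z)<3t+\ell\le h$, so $Z$ contains no complete block $0^h$. Hence $Z$ lies inside one copy of $S$ or inside $0^hG(y_j)0^h$ for some $j$. By the second inequality, $\on(Z)>2(t+1)H-t>H$, which excludes the first case. Put $Q=G(y_j)$.

The numbers of ones in $P$ and $Q$ differ by at most $\ell$, and so do the numbers of zeroes. All ones of $Z$ lie in $Q$. So by \eqref{eq:count}, $Z$ misses fewer than $k$ ones of $Q$. Since $Q$ begins and ends with $H\ge k$ ones, $Z$ contains all zeroes of $Q$. Again by \eqref{eq:count}, $Z$ has fewer than $k$ zeroes outside $Q$. It follows that each end of $Z$ is at distance less than $k$ from the corresponding end of $Q$.

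\emph{Next we bound the number of deletions.} The unmatched zeroes of $P$ outnumber those of $Z$ by $\ze(P)-\ze(Z)\le\ze(P)-\ze(Q)\le\ell$. The unmatched ones of $Z$ outnumber those of $P$ by $\on(Z)-\on(P)\le\on(Q)-\on(P)\le\ell$. So fewer than $2t+2\ell=2k$ symbols are unmatched in total, and there are fewer than $2k$ deletions. Consequently, whenever $P[a]$ is matched to $Q[b]$, we have
\begin{equation}\label{eq:drift}
 |a-b|<3k\le H\qquad\text{and}\qquad\bigl|(|P|-a)-(|Q|-b)\bigr|<3k\le H .
\end{equation}

\emph{Finally we synchronize the guards.} The left copy of $U$ in $Q$ has $t$ zeroes. They all lie in $Z$ and are critical, so one of them, $Q[b]$, is matched. Since $P$ also begins with $U$, the only zero of $P$ within distance $H$ of position $b$ is $P[b]$. By \eqref{eq:drift}, $Q[b]$ is matched to $P[b]$. In the same way, some zero in the right copy of $U$ in $Q$ is matched to the corresponding zero in the right copy of $U$ in $P$.

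Between these two matchings we see a traversal of $U'x_iU''$ and $U'y_jU''$, where $U'$ is a suffix and $U''$ a prefix of $U$. Its loss is at least $\lambda(x_i,y_j)$ by Fact~\ref{fac:loss}(3). The other operations have nonnegative loss.
\end{proof}

Cut an optimal traversal of $X,Y$ at the boundaries of the blocks $G(x_i)$. This gives disjoint substrings $Z_1,\dots,Z_n$ of $Y$, in this order, with $\lambda(X,Y)\ge\sum_i\lambda(G(x_i),Z_i)$. For each $i$ with $\lambda(G(x_i),Z_i)<ct$, put $(i,j)$ into $A$, where $j$ is given by Claim~\ref{cla:lock}. As $Z_i$ contains all zeroes of $G(y_j)$, these indices $j$ increase strictly with $i$. So $A$ is an alignment, and $\sum_i\lambda(G(x_i),Z_i)\ge\cost(A)$.
\end{proof}

Two special cases are exact. With $n=m$ and $g=1$ we obtain a sum, and with $n=1$, $m=2$ and $g=2$ we obtain a minimum:
\begin{align}
 \lambda\bigl(\AX(x_1,\dots,x_n),\AY(y_1,\dots,y_n)\bigr)&=\textstyle\sum_i\lambda(x_i,y_i),\label{eq:sum}\\
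 \lambda\bigl(\AX(x_1),\AY(y_1,y_2)\bigr)&=\min\{\lambda(x_1,y_1),\lambda(x_1,y_2)\}.\label{eq:min}
\end{align}
Each holds whenever its right-hand side is at most $ct$. Indeed, in both cases every total alignment is $g$-dense, and every other alignment costs at least $ct$.

\subsection{Encoding the Symbols}

A \emph{representation} of a function $f$ on pairs of symbols consists of nonempty binary strings $X_f(a)$ and $Y_f(b)$ for all symbols $a,b$, and a \emph{neutral} string $Y_f^\circ$, such that
\[
 \lambda(X_f(a),Y_f(b))=2c\cdot f(a,b)\qquad\text{and}\qquad\lambda(X_f(a),Y^\circ_f)=0 .
\]
We also require that the length and the number of zeroes of $X_f(a)$ do not depend on $a$, and that those of $Y_f(b)$ do not depend on $b$.

\begin{lem}\label{lem:symbols}
Every unary formula sum of size $s$ has a representation whose strings have length $\poly(s)$ and can be computed in time $\poly(s)$.
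\end{lem}

\begin{proof}
First consider one formula, balanced by Fact~\ref{fac:spira}. We work from the leaves upwards. All gadgets use $t=4$, with $g=1$ for sums and $g=2$ for minima. At each application, $\ell$ is a common bound on the lengths of the strings involved, including the neutral ones. It does not depend on $a$ or $b$.

\emph{Leaves.} If $f$ is a constant or a literal of $a$, with value $p$, take $X_f=\AX(p,1-p)$ and $Y_f=\AY(0,1)$. If $f$ is a literal of $b$, with value $q$, take $X_f=\AX(1,0)$ and $Y_f=\AY(1-q,q)$. In both cases let $Y_f^\circ=\AY(1,1)$. These are representations by \eqref{eq:sum} and Fact~\ref{fac:loss}(4).

\emph{Sums.} Let $f_1,f_2$ have representations $(X_1,Y_1,Y_1^\circ)$ and $(X_2,Y_2,Y_2^\circ)$, and let $f_1+f_2\le2$. By \eqref{eq:sum}, the strings $\AX(X_1,X_2)$, $\AY(Y_1,Y_2)$ and $\AY(Y_1^\circ,Y_2^\circ)$ represent $f_1+f_2$.

\emph{Minima.} Let $f_1,f_2\le2$, and put
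\[
 u=\AX(X_1,X_2),\quad v_1=\AY(Y_1,Y_2^\circ),\quad v_2=\AY(Y_1^\circ,Y_2),\quad v_0=\AY(Y_1^\circ,Y_2^\circ).
\]
By \eqref{eq:sum}, $\lambda(u,v_1)=2cf_1$, $\lambda(u,v_2)=2cf_2$ and $\lambda(u,v_0)=0$. By \eqref{eq:min}, the strings $\AX(u)$, $\AY(v_1,v_2)$ and $\AY(v_0,v_0)$ represent $\min\{f_1,f_2\}$.

Both constructions concatenate given strings with fixed ones, so lengths and numbers of zeroes stay independent of $a$ and $b$. For Boolean values, $f_1\wedge f_2=\min\{f_1,f_2\}$ and $f_1\vee f_2=\min\{f_1+f_2,1\}$. Each level of the formula thus multiplies the lengths by at most a constant, and the final lengths are $\poly(s)$.

For a sum of $W\le s$ formulas, apply \eqref{eq:sum} once more, with $n=W$ and $t=2W$.
\end{proof}

\subsection{The Reduction}

\begin{thm}\label{thm:score}
Given sequences $x,y$, a unary score $w$ of size $s$, and $g\ge1$, one can compute in time $Ng^3\cdot\poly(s)$ a binary string $X$ from $x$, a binary string $Y$ from $y$, and a rational $C$ such that
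\[
 M_w^g(x,y)\;\le\;\frac{C-\delta_c(X,Y)}{2c}\;\le\;M_w(x,y).
\]
The number $C$ depends on $x,y$ only through their lengths. All runs in $X,Y$ have length $\poly(g,s)$. If $M^g_w(x,y)=M_w(x,y)$, then $(X,Y)$ has gaps at most $\poly(g,s)$.
\end{thm}

\begin{proof}
Let $w=F_1+\dots+F_W$, and represent $f=W-w=\sum_k\neg F_k$ by Lemma~\ref{lem:symbols}. Apply Definition~\ref{def:gadget} to the strings $X_f(x[i])$ and $Y_f(y^{(g)}[j])$, with $t=2W$ and with $g(g+1)$ in place of $g$. Then $H=g^2\cdot\poly(s)$ and $|y^{(g)}|=O(mg)$, which gives the bounds on time and runs.

Since $ct=2cW$, every alignment $A$ of $x,y^{(g)}$ satisfies $\cost(A)=2c\,(nW-w(A))$. Lemmas~\ref{lem:gadget} and~\ref{lem:total} give
\[
 2c\,\bigl(nW-M_w(x,y)\bigr)\;\le\;\lambda(X,Y)\;\le\;2c\,\bigl(nW-M^g_w(x,y)\bigr).
\]
This is the assertion, with $C=2cnW+|Y|-|X|+c\,(\ze(X)-\ze(Y))$.

If the two bounds coincide, the traversal built for the upper bound of Lemma~\ref{lem:gadget} is optimal. It consists of one piece for each block $0^H$ or $G(\cdot)$ of $X$. Each piece has $\poly(g,s)$ steps and contains a diagonal step. So its gap length is $\poly(g,s)$.
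\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:scheme} with $B=W$, and then Theorem~\ref{thm:score} with $g+1$ in place of $g$. The number $W(N-2)-(C-\delta_c(X,Y))/(2c)$ lies between $\delta_\Phi(x,y)$ and $\delta_\Phi^g(x,y)$. Fact~\ref{fac:normal} expresses it in terms of $\delta_E$. Complementing $Y$, if needed, does not change its run lengths.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alphabet}]
The length of an LCS is $M_w$ for $w(a,b)=[a=b]$. The Levenshtein distance is $|x|+|y|-M_w$ for $w(a,b)=1+[a=b]$. Both scores are unary and have size $O(\log N)$. For $g=N+1$ every alignment is $g$-dense. Apply Theorem~\ref{thm:score} and Fact~\ref{fac:normal}.
\end{proof}

\section{Dynamic Time Warping}\label{sec:dtw}

For a curve $u$ let $\|u\|=\sum_i|u[i]|$. The \emph{gain} of two curves is
\[
 V(u,v)=\|u\|+\|v\|-\dtw(0\,u\,0,\;0\,v\,0).
\]
The next lemma turns the DTW gadget of~\cite{BK15} into an identity.

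\begin{lem}\label{lem:sep}
Let $x_1,\dots,x_n,y_1,\dots,y_m$ be nonempty curves whose entries have absolute value at least $\mu>0$. Let $K$ be an integer with $K\mu>\max_i\|x_i\|+\max_j\|y_j\|$. Then $X=0^Kx_10^K\cdots x_n0^K$ and $Y=0^Ky_10^K\cdots y_m0^K$ satisfy
\[
 \dtw(X,Y)=\sum_i\|x_i\|+\sum_j\|y_j\|-\max_A\sum_{(i,j)\in A}V(x_i,y_j),
\]
where $A$ ranges over all alignments.
\end{lem}

\begin{proof}
Call the blocks $0^K$ \emph{separators}. Given $A$, pass the first separators diagonally and then process the curves in an order compatible with $A$. For an unaligned $x_i$, advance through $x_i0^K$ while $Y$ waits at a zero, at cost $\|x_i\|$. Treat an unaligned $y_j$ symmetrically. For $(i,j)\in A$, follow an optimal traversal of $0x_i0$ and $0y_j0$, and pass the remaining $K-1$ zeroes diagonally. This proves ``$\le$''.

For ``$\ge$'', fix an optimal traversal. Call a visited point a \emph{cut} if both its entries are zero. We show that every separator takes part in a cut. Suppose that some separator of $X$ does not; the case of $Y$ is symmetric. Then it is paired only with entries of a single $y_j$. Let $(a,b)$ be the first visited point in that separator. Let $b^*$ be the position of the first zero after $y_j$, and let $(a^*,b^*)$ be the first visited point with that second coordinate.

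Let $q\ge1$ be the number of separators contained in positions $a,\dots,a^*-1$ of $X$. The points from $(a,b)$ up to, but excluding, $(a^*,b^*)$ pair all these positions with entries of $y_j$. They cost at least $qK\mu$. Replace them by
\[
 (a,b),(a,b+1),\dots,(a,b^*),(a+1,b^*),\dots,(a^*-1,b^*).
\]
Positions $a,\dots,a^*-1$ meet at most $q$ of the curves $x_i$. So the new points cost at most $\|y_j\|+q\max_i\|x_i\|<qK\mu$, contradicting optimality.

Hence two consecutive cuts lie, in each of $X$ and $Y$, in the same separator or in neighbouring separators. The part of the traversal between them thus passes at most one $x_i$ and at most one $y_j$. If it passes only $x_i$, it costs at least $\|x_i\|$, and similarly for $y_j$. If it passes both, merging repeated zeroes shows that it costs at least $\dtw(0x_i0,0y_j0)$. The pairs of the last kind form an alignment. The first and last points are cuts, so every $x_i$ and every $y_j$ is passed exactly once. Summing gives the bound.
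\end{proof}

For a binary string $u$ of length $r$, let $\Gamma(u)=0^3\,(2u[1]-1)\,0^3\cdots(2u[r]-1)\,0^3$. This is a curve with values in $\{-1,0,1\}$.

\begin{cor}\label{cor:three}
We have $\dtw(\Gamma(u),\Gamma(v))=\delta_2(u,v)$. If $(u,v)$ has gaps at most $g$ under $\delta_2$, then $(\Gamma(u),\Gamma(v))$ has gaps at most $4g$.
\end{cor}

\begin{proof}
Two single entries from $\{-1,1\}$ have gain $2$ if they are equal and gain $0$ otherwise. Lemma~\ref{lem:sep} with $K=3$ gives $|u|+|v|-2\,\mathrm{LCS}(u,v)$. For the second statement, pass the first separators diagonally and then repeat each step of an optimal edit traversal four times. The result has the same cost.
\end{proof}

We now encode scores with large coefficients. The coefficients enter the values of the curves and not their lengths.

\begin{lem}\label{lem:dtwsymbols}
Let $w$ be a score of size $s$ and weight $W$. One can compute integer curves $\xi(a)$ and $\eta(b)$ of length $\poly(s)$ such that
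\[
 V(\xi(a),\eta(b))=R+4w(a,b)
\]
for a constant $R\ge0$. Their entries lie in $[T/2,(s+1)T]$ for some $T\le W\cdot\poly(s)$.
\end{lem}

\begin{proof}
Let $w=\sum_{k=1}^L\omega_kF_k$, where $L\le s$. Represent $\neg F_k$ by Lemma~\ref{lem:symbols} with $c=2$, and apply $\Gamma$. Lengths and numbers of zeroes in a representation are constant. So we obtain curves $u_k(a),v_k(b)$ over $\{-1,0,1\}$, of constant length and constant sum, with
\[
 \dtw(u_k(a),v_k(b))=\rho_k-4F_k(a,b)
\]
for integers $0\le\rho_k\le\poly(s)$. Put $\rho=\max_k\rho_k$ and $T=(\rho+3)W$. Let $\xi(a)$ be the concatenation of the \emph{parts} $kT+\omega_ku_k(a)$ for $k=1,\dots,L$, where the arithmetic is entrywise. Define $\eta(b)$ from the $v_k(b)$ in the same way. The entries of part $k$ lie in $[kT-W,kT+W]$, which gives the stated range.

Traverse $0\xi(a)0$ and $0\eta(b)0$ part by part, with diagonal steps in between. The cheapest such traversal costs $\sum_k\omega_k(\rho_k-4F_k(a,b))\le\rho W$. Any other traversal pairs entries of parts with different indices, or pairs an outer zero with an entry of a part. It therefore costs at least $T-2W>\rho W$. Hence the gain is $R+4w(a,b)$, where
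\[
 R=\|\xi(a)\|+\|\eta(b)\|-\sum_k\omega_k\rho_k .
\]
All entries are positive and each part has constant sum, so $R$ is constant. It is nonnegative because $\|\xi(a)\|\ge T-W\ge\rho W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dtw}]
Apply Lemma~\ref{lem:scheme} with $B=NW+1$. We obtain $x',y'$ and a score $w$ of size $O(s)$ and weight $O(NW)$ with
\[
 M:=M_w(x',y')=M_w^{g+1}(x',y')=B(N-2)-\delta_\Phi^g(x,y).
\]
Let $y''=(y')^{(g+1)}$. Encode the entries of $x'$ and $y''$ by Lemma~\ref{lem:dtwsymbols}, and combine them into $X,Y$ by Lemma~\ref{lem:sep}. With $\mu=T/2$, some $K=\poly(s)$ suffices.

An alignment $A$ of $x',y''$ has total gain $|A|R+4w(A)\le|x'|R+4M$. By Lemma~\ref{lem:total}, a total $(g+1)(g+2)$-dense alignment attains this bound. Thus
\[
 \dtw(X,Y)=\|X\|+\|Y\|-|x'|R-4B(N-2)+4\,\delta^g_\Phi(x,y),
\]
which defines $C$. The traversal that the proof of Lemma~\ref{lem:sep} builds from this alignment is optimal. It skips only $O(g^2)$ consecutive curves, so its gap length is $\poly(g,s)$.
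\end{proof}

\section{Equivalences}\label{sec:equiv}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Each reduction below runs in time $N\cdot\poly(g,\log N)$ and produces one instance with parameter $\poly(g,\log N)$. So the exponent of its source is at most that of its target.

\emph{From (e) to (a).} This is Theorem~\ref{thm:main}, for every nontrivial variant.

\emph{From (a) to (b).} Pass to $\delta_c$ by Fact~\ref{fac:normal}, and multiply all costs by the denominator of $c$. Binary strings with runs shorter than $g$ are $g$-mixed.

\emph{From (b) to (c) and (d).} Let $p(a)$ and $q(b)$ be the deletion costs in the two strings, and let $r(a,b)$ be the cost of aligning $a$ with $b$. The distance equals
\[
 \sum_ip(x[i])+\sum_jq(y[j])-M_w(x,y),\qquad w(a,b)=\max\{0,\,p(a)+q(b)-r(a,b)\}.
\]
A $g$-mixed string has at most $g$ different letters. After renaming them, $w=\sum_{k=1}^{2g}[w\ge k]$ is a unary score of size $\poly(g)$. Apply Lemma~\ref{lem:mixed}, and then Theorem~\ref{thm:score} with $c=1$ or $c=2$. We obtain an instance of Levenshtein distance or LCS that determines $M_w(x,y)$ and has gaps at most $\poly(g)$. For $c=2$, Corollary~\ref{cor:three} turns it into an instance of (d).

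\emph{From (c) and (d) to (e).} After sorting, letters can be renamed to $O(\log N)$ bits, and then equality has a formula of size $O(\log N)$. With end markers appended, (c) is a special case of (e). Up to the term for the last point, (d) is given by a unary scheme of constant size.
\end{proof}

It remains to justify that this class retains the known hardness.

\begin{lem}\label{lem:pair}
Given symbols $a_1,\dots,a_n,b_1,\dots,b_n$ of at most $s$ bits and a formula $F$ of size $s$, deciding whether $F(a_i,b_j)=1$ for some $i,j$ reduces in time $n\cdot\poly(s)$ to problem (a) with $g=\poly(s)$. In particular, the common exponent of deterministic algorithms in Theorem~\ref{thm:equiv} is $2$, unless Orthogonal Vectors in dimension $d$ can be solved in time $n^{2-\varepsilon}\poly(d)$ for some $\varepsilon>0$.
\end{lem}

\begin{proof}
Take $x=\bot^na_1\cdots a_n\bot^n$, $y=\bot^nb_1\cdots b_n\bot^n$ and $w=F$. If no pair satisfies $F$, then $M_w(x,y)=0$. If $F(a_i,b_j)=1$, bridge from $(0,0)$ to $(n+i,n+j)$ and from there to $(3n+1,3n+1)$. This is possible because all four differences lie in $[n,2n]$. We get a $2$-dense alignment of positive score. Theorem~\ref{thm:score} with $g=2$, together with Fact~\ref{fac:normal}, distinguishes the two cases. Orthogonality is a formula of size $O(d)$.
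\end{proof}

\section{Conclusion}

For alignments with short gaps and small costs, the alphabet, the cost function and the choice between editing and warping do not affect the exponent. Binary edit distance on strings without long runs is already as hard as the general dynamic program. With large costs, slope-constrained DTW in one dimension has the same property.

The main open problem is to remove the dependence on $g$. Our gadget absorbs skipped material in blocks whose length grows with the skip, and we see no way to offer an unbounded skip at every position in near-linear length. We also do not know whether large costs reduce to small ones, which would merge the two classes. Finally, affine gap penalties make the cost of a step depend on the previous step. They lie outside our framework, and it would be interesting to know whether they reduce to binary edit distance as well.

\end{document}
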